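\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\interior}{int}
\newcommand{\bms}{\textsf{BMS}}
\newcommand{\mms}{\textsf{MMS}}
\newcommand{\cms}{\textsf{CMS}}

\title{A Short Proof of the Robust Reachability Theorem\\
for Bounded-Rate Multi-Mode Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
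\maketitle

\begin{abstract}
In a bounded-rate multi-mode system a scheduler picks modes and durations, and
an adversary picks the rates from mode-dependent polytopes. Bhave, Jha,
Krishna, Schewe, and Trivedi proved that the scheduler can safely get
arbitrarily close to a target if and only if the target is reachable whenever
each mode is frozen at a vertex of its polytope. We give a short,
self-contained proof. The scheduler follows a point that moves towards the
target, and always plans against the rates that are worst for its current
error. One inequality for the squared error then gives both safety and
arrival. We also give short proofs that the problem is co-NP complete, and
polynomial in fixed dimension.
\end{abstract}

\section{Introduction}

Reachability is undecidable for hybrid automata, even under strong restrictions
on their dynamics~\cite{HKPV98}. Multi-mode systems avoid this obstacle by
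letting a scheduler switch between modes freely. In the constant-rate systems
of Alur, Trivedi, and Wojtczak~\cite{ATW12} a mode has a single rate vector,
and reachability is a linear program. In the bounded-rate systems of Alur,
Forejt, Moarref, and Trivedi~\cite{AFMT13} a mode has a polytope of rate
vectors, from which a hostile environment chooses anew at every move. Such
modes model the imprecise motion primitives of a robot.

The robust reachability problem asks whether the scheduler can get arbitrarily
close to a target without leaving a convex safety set. Bhave et
al.~\cite{BJKST15} solved it by showing that only finitely many environments
matter, namely those that fix one vertex of each polytope once and for all. The
difficult direction is to combine the schedules that succeed against these
fixed environments into one strategy that succeeds against all environments.
Their strategy stores a representation of the current state as a non-negative
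combination of the target direction and the vertices, and rewrites it until
some mode no longer occurs. The proof describes this in four procedures, and
argues separately that the rewriting is possible, that the run is safe, and
that it makes progress and terminates.

We prove the same theorem without this bookkeeping. A reference point travels
from the start to the target in $N$ equal steps. Before each step the scheduler
looks at the vector $e$ from the current state to the reference point. It
pretends that each mode will run at the vertex that is least helpful in
direction $e$, takes a schedule that reaches the target under these rates, and
plays it with all durations divided by $N$. Any other choice of rates can only
help in direction $e$. Hence the squared error grows by $O(1/N^2)$ per step,
and the error stays $O(1/\sqrt N)$ throughout. The number of steps is fixed in
advance, so there is no termination argument.

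\begin{example}
Let the modes \emph{left} and \emph{right} have the rates $(-1,0)$ and $(1,0)$,
and let \emph{up} have the rates $(a,1)$ with $a\in[-1,1]$. We want to go from
$(0,0)$ to $(0,1)$. If the state lies to the right of the reference point, the
least helpful vertex of \emph{up} is $(1,1)$. Against it the target is reached
by one time unit of \emph{up} and one of \emph{left}, so the scheduler plays
each of these for time $1/N$. Whatever the environment does, the state rises by
$1/N$ and moves left by between $0$ and $2/N$. The other side is symmetric.
\end{example}

The idea of steering against the current error is not ours. It is the extremal
shift rule of Krasovskii and Subbotin~\cite{KS88}, and the estimate for the
squared error is the one behind Blackwell's approachability
theorem~\cite{Bla56}. Cutting a schedule into small copies to keep it safe
comes from~\cite{ATW12}. What we add is the observation that the hypothesis of
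Bhave et al.\ supplies the inequality that this rule needs. We use no theorem
from these works.

We know of no proof of the theorem other than that of~\cite{BJKST15}, but there
are close relatives. Alur et al.~\cite{AFMT13} characterize when the state can
be kept safe forever, by constructing an invariant polytope. Le Roux, Pauly,
and Raskin~\cite{LPR16} characterize when it can be kept bounded in Minkowski
games. Their short proof for one-sided games rewrites a non-negative
combination, as in~\cite{BJKST15}, but has no target towards which progress
must be shown. Somenzi, Touri, and Trivedi~\cite{STT16} also select modes by an
inner product and use a quadratic potential. They treat random rather than
adversarial rates, and ask that every target be reachable.

Section~\ref{sec:problem} defines the problem and states the two theorems
of~\cite{BJKST15} that we reprove. Section~\ref{sec:proofs} contains the
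proofs, and Section~\ref{sec:apps} applies them to path following. The results
of~\cite{BJKST15} on dwell times and clocks are not considered here.

\section{Robust Reachability Problem}
\label{sec:problem}

\subsection{Preliminaries}

We equip $\Real^n$ with the dot product and the Euclidean norm, and write
$B_\delta(x)$ for the open ball of radius $\delta$ around $x$. For a finite set
$X\subseteq\Real^n$, the set of non-negative linear combinations of $X$ is
$\cone(X)$. A polytope is a non-empty bounded set $\{x : Ax\le b\}$. We use the
following textbook facts~\cite[Chapters 7 and 8]{Sch86}.
\begin{enumerate}
\item[(F1)] A linear function attains its minimum over a polytope at one of the
  finitely many vertices. Each vertex is the unique solution of $n$ of the
  defining inequalities, read as equations.
\item[(F2)] The set $\cone(X)$ is closed.
\item[(F3)] (Farkas' lemma.) We have $v\notin\cone(X)$ iff some $u$ satisfies
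  $u\cdot v=1$ and $u\cdot r\le0$ for all $r\in X$.
\item[(F4)] (Minimal faces.) If $P=\{u: Au\le b\}$ is non-empty, then for some
  subsystem $A'u\le b'$ the affine space $\{u: A'u=b'\}$ is non-empty and
  contained in $P$.
\end{enumerate}
Facts (F3) and (F4) are needed only for the complexity results.

\subsection{Multi-Mode Systems}

\begin{definition}[Multi-Mode Systems]
A multi-mode system $\Hh=(M,n,\Rr)$ consists of a finite non-empty set $M$ of
modes, a dimension $n$, and a non-empty set $\Rr(m)\subseteq\Real^n$ of rates
for each mode $m$. It is \emph{bounded-rate} (\bms) if all rate sets are
polytopes, \emph{multi-rate} (\mms) if they are finite, and
\emph{constant-rate} (\cms) if they are singletons.
\end{definition}

A move from a state $x\in\Real^n$ has two parts. The scheduler announces a mode
$m$ and a duration $t>0$, and the environment answers with a rate
$r\in\Rr(m)$. The state then travels along a straight line to $x+tr$. A run is
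a sequence of moves, and it is \emph{$S$-safe} if its whole trajectory lies in
$S$. Strategies of both players may depend on the history.

\begin{definition}[Robust Reachability]
Let $S\subseteq\Real^n$ be convex and let $x_0,x_t\in\interior(S)$. The target
$x_t$ is \emph{robustly reachable} from $x_0$ if, for every $\varepsilon>0$,
the scheduler has a strategy that, against every environment, leads from $x_0$
into $B_\varepsilon(x_t)$ by a finite $S$-safe run. In a \cms, the target is
\emph{reachable} if some finite $S$-safe run from $x_0$ ends exactly at $x_t$.
\end{definition}

Let $V(m)$ be the set of vertices of $\Rr(m)$ for a \bms, and let
$V(m)=\Rr(m)$ for an \mms. An \emph{extreme instance} $F$ of $\Hh$ selects one
rate $F(m)\in V(m)$ for every mode. There are finitely many extreme instances,
and each is a \cms. We write $\cone(F)$ for $\cone(\{F(m): m\in M\})$, and put
\[
  v=x_t-x_0 .
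\]
The main theorem of Bhave et al.\ is the equivalence of (a) and (b) below for a
\bms. The equivalence of (b) and (c) is due to~\cite{ATW12}, and our argument
yields it as well.

\begin{theorem}[{\cite[Theorem 1]{BJKST15}}]
\label{thm:main}
Let $\Hh$ be a \bms{} or an \mms, let $S$ be convex, and let
$x_0,x_t\in\interior(S)$. The following are equivalent.
\begin{enumerate}
\item[(a)] The target $x_t$ is robustly reachable from $x_0$ in $\Hh$.
\item[(b)] The target $x_t$ is reachable from $x_0$ in every extreme instance
  of $\Hh$.
\item[(c)] We have $v\in\cone(F)$ for every extreme instance $F$ of $\Hh$.
\end{enumerate}
\end{theorem}

In the decision problem all data are rational, $S$ is a polytope, polytopes are
given by inequalities, and finite sets are given as lists.

\begin{theorem}[Complexity, {\cite[Theorem 3]{BJKST15}}]
\label{thm:complexity}
Robust reachability is co-NP complete for \bms{} and for \mms.\footnote{The
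statement in the arXiv version of~\cite{BJKST15} has \cms{} in place of \mms.
Its proof is for \mms; for a \cms{} the problem is a linear program.} For every
fixed dimension it is decidable in polynomial time.
\end{theorem}

\section{Decidability and Complexity}
\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}

The first lemma shows that (c) is necessary, by the same argument as
in~\cite{BJKST15}. The second provides the strategy.

\begin{lemma}
\label{lem:necessary}
If $x_t$ is robustly reachable from $x_0$, then $v\in\cone(F)$ for every
extreme instance $F$.
\end{lemma}

\begin{proof}
Let the environment always answer mode $m$ with $F(m)$. Then the state never
leaves $x_0+\cone(F)$. This set is closed and contains points arbitrarily close
to $x_t$, so it contains $x_t$.
\end{proof}

\begin{lemma}
\label{lem:track}
Suppose that $v\in\cone(F)$ for every extreme instance $F$, and let $\delta>0$.
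Starting from $x_0$, the scheduler can reach $B_\delta(x_t)$ in finitely many
moves, while staying at distance less than $\delta$ from the segment
$[x_0,x_t]$. If $\Hh$ is a \cms, the run ends exactly at $x_t$.
\end{lemma}

\begin{proof}
For each extreme instance $F$ fix times $t_F(m)\ge0$ with
$\sum_m t_F(m)F(m)=v$. There are finitely many $F$ and the rates are bounded,
so there is a constant $C$ with $\sum_m t_F(m)\norm{r_m}\le C$ for all $F$ and
all choices of $r_m\in\Rr(m)$. In particular $\norm{v}\le C$. Choose an integer
$N>(3C/\delta)^2$, and let the scheduler play the $N$ rounds of
Algorithm~\ref{alg:track}. Line~3 is possible by (F1).

\begin{algorithm}[ht]
\DontPrintSemicolon
\For{$k=0,\dots,N-1$}{
  $e_k := \bigl(x_0+\frac{k}{N}v\bigr)-(\text{current state})$\;
  for each mode $m$, choose $F(m)\in V(m)$ minimizing $e_k\cdot r$ over
  $r\in\Rr(m)$\;
  play each mode $m$ with $t_F(m)>0$ once, for time $t_F(m)/N$\;
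}
\caption{Tracking the segment from $x_0$ to $x_t$}
\label{alg:track}
\end{algorithm}

Let $e_N$ be $x_t$ minus the final state. In round $k$, let $r_m$ be the answer
of the environment to mode $m$, with $r_m=F(m)$ if $m$ is not played. The round
moves the state by $w/N$, where $w=\sum_m t_F(m)\,r_m$, and so
$e_{k+1}=e_k+(v-w)/N$. By the choice of $F$,
\[
  e_k\cdot(v-w)=\sum_m t_F(m)\,\bigl(e_k\cdot F(m)-e_k\cdot r_m\bigr)\le0 .
\]
Since $\norm{v-w}\le2C$, it follows that
\[
  \norm{e_{k+1}}^2
  =\norm{e_k}^2+\frac{2}{N}\,e_k\cdot(v-w)+\frac{\norm{v-w}^2}{N^2}
  \le\norm{e_k}^2+\frac{4C^2}{N^2}.
\]
As $e_0=0$, we get $\norm{e_k}\le2C/\sqrt N<\delta$ for all $k\le N$. Thus the
final state lies in $B_\delta(x_t)$. During round $k$ the state travels a
distance of at most $C/N$, so it stays within $3C/\sqrt N<\delta$ of the point
$x_0+\frac kNv$ of the segment. In a \cms{} we have $w=v$ in every round, and
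hence $e_N=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:necessary} shows that (a) implies (c). Adding up the time that a
run spends in each mode shows that (b) implies (c). Now assume (c) and let
$\varepsilon>0$. Choose $\delta\in(0,\varepsilon]$ such that $S$ contains
$B_\delta(x_0)$ and $B_\delta(x_t)$. By convexity, $S$ contains the
$\delta$-ball around every point of $[x_0,x_t]$, so the runs of
Lemma~\ref{lem:track} are $S$-safe. Applying that lemma to $\Hh$ gives (a), and
applying it to each extreme instance gives (b).
\end{proof}

The estimate guarantees precision $\delta$ with $O(\delta^{-2})$ moves. The
strategy of~\cite{BJKST15} uses longer moves, of duration proportional to
$\delta$, and we make no claim to match its number of switches.

\subsection{Proof of Theorem~\ref{thm:complexity}}

Call a vector $u$ a \emph{separator} if $u\cdot v=1$ and every mode $m$ has a
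rate $r\in V(m)$ with $u\cdot r\le0$. By Theorem~\ref{thm:main} and (F3), the
target is robustly reachable iff there is no separator. We treat fixed
dimension first. As in~\cite{BJKST15}, we search through small sets of
vertices.

\begin{proposition}
For fixed $n$, robust reachability for \bms{} and \mms{} is decidable in
polynomial time.
\end{proposition}

\begin{proof}
By (F1) we can list the sets $V(m)$ in polynomial time. For every
$W\subseteq\bigcup_mV(m)$ with $|W|\le n$, compute one point of
\[
  A_W=\{u: u\cdot v=1 \text{ and } u\cdot r=0\text{ for all }r\in W\},
\]
if there is one, and test whether it is a separator. This takes polynomial
time. It remains to show that a separator is found if one exists. In that case,
for some extreme instance $F$, the polyhedron
$P=\{u: u\cdot v=1,\ u\cdot F(m)\le0\text{ for all }m\}$ is non-empty, and all
its points are separators. By (F4) there is a set $W$ of rates of $F$ with
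$\emptyset\ne A_W\subseteq P$. Replacing $W$ by a maximal linearly independent
subset does not change $A_W$, and makes $W$ one of the sets tested.
\end{proof}

The next reduction is modeled on the reduction from 3-SAT to
non-schedulability in~\cite{AFMT13}, with an extra coordinate that measures
time. We write $b_0,b_1,\dots$ for the unit vectors.

\begin{proposition}
Robust reachability for \bms{} and for \mms{} is co-NP complete.
\end{proposition}

\begin{proof}
To refute (c), guess an extreme instance $F$, which has polynomial size by
(F1), and verify $v\notin\cone(F)$ by linear programming. So the problem is in
co-NP.

For hardness, take a 3-CNF formula over $p_1,\dots,p_q$ in which each clause
has three different variables. Represent the literal $p_i$ by $b_0+b_i$ and the
literal $\neg p_i$ by $b_0-b_i$, in $\Real^{q+1}$. Each clause becomes a mode
whose rate set consists of its three literals (for an \mms) or is the triangle
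with these vertices (for a \bms). A triangle involves only four coordinates, so
its inequalities are computable in polynomial time. Let $x_0=0$, $x_t=b_0$, and
$S=[-2,2]^{q+1}$.

An extreme instance $F$ selects one literal from each clause. If it selects two
complementary literals, then $b_0$ is their average, so $b_0\in\cone(F)$. If it
does not, no cancellation is possible in the coordinates $1,\dots,q$. Every
non-zero vector of $\cone(F)$ is then non-zero in one of them, so
$b_0\notin\cone(F)$. Thus (c) fails iff one can select literals without a
complementary pair, that is, iff the formula is satisfiable.
\end{proof}

\begin{remark}
In~\cite{BJKST15}, being polynomial for each fixed $n$ is also called fixed
parameter tractability. The degree of the polynomial grows with $n$, there as
here, and this is unavoidable unless $\mathrm{FPT}=\mathrm{W}[1]$. To see this,
we reduce from the W[1]-complete $k$-clique problem~\cite{DF95} on a graph with
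vertices $1,\dots,p$. Let $n=k+1$, $x_0=0$, $x_t=b_0$, and $S=[-2,2]^{n}$. A
separator has $u_0=1$, so the constraints $u_i\le a$ and $u_i\ge a$ take the
form $u\cdot r\le0$ with $r=\pm(b_i-ab_0)$. A mode with several such rates, or
with their convex hull, imposes the disjunction of the constraints. For
$1\le i\le k$ impose $u_i\ge1$, $u_i\le p$, and $(u_i\le a\vee u_i\ge a+1)$ for
$a=1,\dots,p-1$. These say that $u_i\in\{1,\dots,p\}$. For $1\le i<j\le k$ and
all equal or non-adjacent vertices $a,c$ impose
\[
  u_i\le a-1\ \vee\ u_i\ge a+1\ \vee\ u_j\le c-1\ \vee\ u_j\ge c+1 .
\]
There are $O(k^2p^2)$ modes, each involving at most three coordinates, and a
separator exists iff the graph has a $k$-clique.
\end{remark}

\section{Applications}
\label{sec:apps}

Lemma~\ref{lem:track} already tracks a segment, so it also gives the criterion
of~\cite{BJKST15} for path following. The scheduler \emph{follows} the
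piecewise linear path with corners $y_0,\dots,y_L$ with precision $\varepsilon$
if, starting from $y_0$, it visits
$B_\varepsilon(y_1),\dots,B_\varepsilon(y_L)$ in this order, and during the
$i$-th leg stays at distance less than $\varepsilon$ from $[y_{i-1},y_i]$.

\begin{corollary}
The path can be followed with every precision $\varepsilon>0$ iff
$y_i-y_{i-1}\in\cone(F)$ for all $i$ and all extreme instances $F$.
\end{corollary}

\begin{proof}
If the condition holds, apply Lemma~\ref{lem:track} with
$\delta=\varepsilon/L$ to the vectors $v=y_i-y_{i-1}$ in turn, each time from
the state just reached. Each leg adds less than $\delta$ to the error.
Conversely, if the environment always plays $F$, the displacement over the
$i$-th leg lies in $\cone(F)$ and is within $2\varepsilon$ of $y_i-y_{i-1}$.
Since $\varepsilon$ is arbitrary and the cone is closed, the condition follows.
\end{proof}

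\end{document}
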